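\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\RR}{{\mathbf{R}}}
\newcommand{\HH}{{\mathbf{H}}}
\newcommand{\E}{{\mathbf{E}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ZZ}{\mathcal{Z}}

\title[Roots of a random $p$-adic polynomial]{The roots of a random
$p$-adic polynomial of large degree are strongly Rayleigh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We prove that the roots in $\Q_p$ of a Haar random polynomial converge, as
the degree grows, to a strongly Rayleigh point process. The same holds over
every non-archimedean local field. In the limit, the number of roots in any
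Borel set is therefore a sum of independent Bernoulli variables, and the
numbers of roots in disjoint sets are negatively associated. For $p\ge5$ we
prove the same for the eigenvalues of a large random matrix over $\Z_p$.
\end{abstract}

\section{Introduction}\label{intro}
Let $K$ be a non-archimedean local field of any characteristic, with ring of
integers $R$, maximal ideal $\m=\pi R$ and residue field of order $q$.
Normalize the absolute value by $|\pi|=1/q$ and the Haar measure $\mu$ by
$\mu(R)=1$. Little is lost by thinking of $R=\Z_p$.

Take independent Haar random elements $c_0,c_1,\dots$ of $R$. The series
$$
f(x)=c_0+c_1x+c_2x^2+\cdots
$$
converges on $\m$, and almost surely its set $\ZZ$ of zeros in $\m$ is
finite. This random set governs random polynomials of large degree. As
$n\to\infty$, the set of roots in $K$ of a random monic polynomial of degree
$n$ over $R$ converges in law to a union of $q$ independent copies of $\ZZ$,
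one in each residue class. For a polynomial that need not be monic there is
one more copy, around infinity. We recall this in Section~\ref{secpoly}.

The $k$-point correlation function of $\ZZ$ is
\begin{equation}\label{corr}
|\Delta(x_1,\dots,x_k)|\,\phi(x_1,\dots,x_k),\qquad
\Delta=\prod_{i<j}(x_i-x_j),\quad \phi=\E\prod_{i}|f(x_i)|.
\end{equation}
For one and two points,
\begin{eqnarray*}
\phi(x)&=&q/(q+1),\\
\phi(x,y)&=&(1-|x-y|^3)\frac{q^2}{q^2+q+1}+|x-y|^3\frac{q^2}{(q+1)^2}.
\end{eqnarray*}
So the factor $|\Delta|$ makes the zeros repel, while $\phi$ makes them
attract. Our aim is to show that the repulsion prevails, in the strongest of
the usual senses.

Buhler, Goldstein, Moews and Rosenberg \cite{BGMR} found the probability
$r_n$ that a random monic polynomial of degree $n$ has all its roots in $R$.
Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG} gave recursions for the
whole distribution of the number of roots; see \cite{AWY} for the later
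history of their conjecture on splitting types. Formulas such as
\eqref{corr} go back to Evans \cite{Evans} and Caruso \cite{Caruso}. Shen
and Van Peski \cite{SVP} developed the parallel theory for eigenvalues, and
Shen \cite{Shen} proved universality theorems for both models.

Over the complex numbers there is a structure behind the formulas. Peres and
Vir\'ag \cite{PV} showed that the zeros of a power series with independent
standard Gaussian coefficients form a determinantal process. Hence their
counts are sums of independent Bernoulli variables \cite{HKPV} and are
negatively associated. Borcea, Br\"and\'en and Liggett \cite{BBL} isolated
the property responsible for both facts. We know of no determinantal or
Pfaffian formula for $\ZZ$, but we will prove that it has this property.

Let $\HH$ be the open upper half-plane. A function of $m$ complex variables
is {\em stable} if it has no zero in $\HH^m$. For a random finite set, write
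$N(A)$ for the number of its points in $A$. The random set is {\em strongly
Rayleigh} if, for all disjoint Borel sets $A_1,\dots,A_m$, the function
$$
\E\, z_1^{N(A_1)}\cdots z_m^{N(A_m)}
$$
is entire and is a locally uniform limit of stable polynomials. It is then
itself stable, by Hurwitz's theorem.

\begin{theorem}\label{thm:1}
For every non-archimedean local field $K$, the zero set $\ZZ$ is strongly
Rayleigh. So is the limit, as $n\to\infty$, of the set of roots in $K$ of a
random polynomial of degree $n$ over $R$, monic or not.
\end{theorem}

\begin{remark}
The limit cannot be omitted. The number of roots of a random monic quadratic
has generating function $1-r_2+r_2z^2$, which vanishes in $\HH$.
\end{remark}

\begin{theorem}\label{thm:2}
Let $p\ge5$. The limit, as $n\to\infty$, of the set of eigenvalues in $\Z_p$
of a Haar random $n\times n$ matrix over $\Z_p$ is strongly Rayleigh.
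\end{theorem}

\begin{corollary}\label{cor:1}
The random sets of Theorems~\ref{thm:1} and~\ref{thm:2} have the following
properties.
\begin{enumerate}
\item For each Borel set $A$, the count $N(A)$ has the law of a sum of
independent Bernoulli variables.
\item The numbers $P_k=\pr(N(A)=k)$ satisfy
$P_k^2\ge(1+1/k)P_{k-1}P_{k+1}$ for $k\ge1$.
\item Let $A_1,\dots,A_m$ be disjoint Borel sets. If $U$ is a bounded
increasing function of $N(A_1),\dots,N(A_l)$, and $V$ is a bounded
increasing function of $N(A_{l+1}),\dots,N(A_m)$, then
$\E\,UV\le\E\,U\cdot\E\,V$.
\end{enumerate}
\end{corollary}

With $A=K$, parts (1) and (2) apply to the large degree limits of the
distributions in \cite{BCFG}.

The first and easiest step of the proof already answers the second open
question of \cite{BGMR}. There $r_n$ is defined for every integer $q\ge2$ by
$r_0=r_1=1$ and
\begin{equation}\label{FG}
\sum_{n\ge0}r_nt^n=G(t)^q,\qquad
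G(t)=\sum_{n\ge0}q^{-\binom{n+1}2}r_nt^n.
\end{equation}

\begin{corollary}\label{cor:2}
For every integer $q\ge2$, the zeros of $G$ are real, negative and simple,
and the ratio of consecutive zeros is at least $q$.
\end{corollary}

\section{Proofs}\label{secproofs}
In this section we prove that $\ZZ$ is strongly Rayleigh when $q\ge3$. All
the lemmas hold for $q=2$ as well.

The plan is this. If $\phi$ is deleted from \eqref{corr}, we are left with
the $p$-adic log gas, or hierarchical Coulomb gas
\cite{Chatterjee,Sinclair}. A theorem of Laguerre shows that its partition
function has only real zeros in any real external field. Restoring $\phi$
means multiplying the field by $|f|$ and averaging over $f$, and averaging
can destroy real zeros. But $|f|$ is the potential of finitely many extra
particles, placed in the algebraic closure $\overline K$, and each extra
particle moves the zeros away from the origin by interlacing. This gives
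enough control to count the sign changes of the average.

\subsection{Correlation functions}
We begin with a proof of \eqref{corr}. Let $D$ be the least $i$ for which
$c_i$ is a unit, so that $\pr(D\ge d)=q^{-d}$. By Weierstrass preparation,
$f$ is a unit of $R[[x]]$ times a monic polynomial $P\equiv x^D\pmod\pi$,
and $\ZZ$ is the set of roots of $P$ in $K$.

\begin{lemma}\label{lem:corr}
Given $D=d$, the polynomial $P$ is uniform among the monic polynomials that
reduce to $x^d$. For every bounded Borel function $w$ on $\m$,
\begin{equation}\label{pgf}
\E\prod_{x\in\ZZ}(1+w(x))=\sum_{k\ge0}\frac1{k!}\int_{\m^k}
|\Delta(x)|\,\phi(x)\prod_{i}w(x_i)\,d\mu(x_i).
\end{equation}
\end{lemma}
\begin{proof}
Put $f_n=x^n+\sum_{i<n}c_ix^i$. Given $D=d<n$, the monic factor of $f_n$
that reduces to $x^d$ is uniform, because Hensel factorization preserves
measure \cite[Lemma~2.3]{BGMR}. Modulo $\pi^l$, the series $f$ divides
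$x^{dl}$. So for $n>dl$ the series $f$ and $f_n$ differ modulo $\pi^l$ by a
unit factor, and the factor of $f_n$ just mentioned is congruent to $P$.
This gives the first assertion.

Consider the map that sends $(x_1,\dots,x_k,g)$ to $g\prod_i(x-x_i)$, where
$g$ is monic of degree $n-k$. Its Jacobian determinant is, up to sign, the
product of the resultants of the factors, which is
$\Delta(x)\prod_ig(x_i)$. Almost every $f_n$ is separable, and its fibre is
then the set of $k$-tuples of distinct roots. By change of variables, the
expected sum of $\prod_iw(x_i)$ over $k$-tuples of distinct roots of $f_n$
in $\m$ is
$$
\int_{\m^k}|\Delta(x)|\;\E\prod_i|f_{n-k}(x_i)|\prod_iw(x_i)\,d\mu(x_i).
$$
Now let $n\to\infty$. On $\m$ we have $f_{n-k}\to f$. The roots of $f_n$ in
$\m$ have the same law as $\ZZ$ on the event $D<n$, there are always at most
$D$ of them, and $D$ has finite moments. This proves \eqref{corr}. Expanding
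the product gives \eqref{pgf}, where the series converges absolutely because
$|\Delta|\phi\le1$.
\end{proof}

\subsection{The log gas}
We call a real polynomial {\em admissible} if it has constant term~$1$ and
only real zeros. It is {\em $\sigma$-separated} if, in addition, its zeros
are simple and $z'/z\ge\sigma$ for any zeros $z,z'$ of the same sign with
$|z'|>|z|$. For admissible $B$ and $r>0$, let $n_B(r)$ and $n_B(-r)$ be the
numbers of zeros in $(0,r]$ and $[-r,0)$, counted with multiplicity.

\begin{lemma}\label{lem:inter}
Let $B$ and $C$ be admissible, and suppose that $B(s)+csC(s)$ is admissible
for every real $c$. Then $0\le n_B(r)-n_C(r)\le1$ for all real $r\ne0$.
\end{lemma}
\begin{proof}
This is the classical Hermite--Kakeya argument. The rational function
$\psi(s)=sC(s)/B(s)$ has no pole and takes no real value in $\HH$. Since
$\psi(s)=s+O(s^2)$, it maps $\HH$ into $\HH$. Its zeros and poles are
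therefore simple and alternate along the real line. One of the zeros is at
the origin, so on either side of the origin a pole comes before a zero.
\end{proof}

For $\tau\ge0$, let $\Phi_\tau$ be the linear operator that multiplies $s^k$
by $e^{-\tau\binom k2}$. Laguerre's theorem says that $\Phi_\tau$ takes
admissible polynomials to admissible polynomials (see \cite{CC}). If $A$ is
admissible and $B=\Phi_\tau A$, then
$$
\Phi_\tau\bigl((1+cs)A(s)\bigr)=B(s)+csB(e^{-\tau}s).
$$
So Lemma~\ref{lem:inter} gives the following known fact (compare
\cite{Lamprecht}):
\begin{equation}\label{sep}
\Phi_\tau A\ \hbox{is $e^\tau$-separated if $A$ is admissible and $\tau>0$.}
\end{equation}

Let $X$ be a finite set with an ultrametric $d$. We allow distinct points to
be at distance zero. For $w:X\to\RR$, set
$$
Z_X(s;w)=\sum_{S\subseteq X}s^{|S|}\prod_{x\in S}w(x)
\prod_{\{x,y\}\subseteq S}d(x,y),
$$
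where the last product is over the two-element subsets of $S$. It is
essential that $w$ may take both signs.

\begin{lemma}\label{lem:gas}
If $X$ has diameter at most $1$, then $Z_X(s;w)$ is admissible. If $X$ has
diameter at most $\delta$, where $0<\delta<1$, then $Z_X(s;w)$ is
$\delta^{-1}$-separated.
\end{lemma}
\begin{proof}
If the diameter is zero, then $Z_X$ has degree at most~$1$. Otherwise let
$\delta$ be the diameter. The relation $d(x,y)<\delta$ divides $X$ into at
least two classes $X_a$. Give each class the metric $d/\delta$. Points in
different classes are at distance exactly $\delta$, so
\begin{equation}\label{rec}
Z_X=\Phi_{\log(1/\delta)}\Bigl(\prod_aZ_{X_a}\Bigr).
\end{equation}
The first assertion follows by induction on $|X|$. For the second, apply the
first to the metric $d/\delta$ and use \eqref{sep}.
\end{proof}

\subsection{Extra particles}
From now on $X$ is a finite subset of $\m$, with $d(x,y)=|x-y|$. For a
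nonzero series $g=\sum b_ix^i$ in $R[[x]]$, put
$$
j(g)=\min_{i\ge0}\,(v(b_i)+i),
$$
where $v$ is the valuation with $v(\pi)=1$. If $j(g)=0$, then $|g|=1$ on
$\m$. For the random series $f$,
\begin{equation}\label{jlaw}
\pr(j(f)\ge j)=q^{-j(j+1)/2}.
\end{equation}

\begin{lemma}\label{lem:out}
Let $B=Z_X(s;w)$ and $C=Z_X(s;w|g|)$. Then
$0\le n_B(r)-n_C(r)\le j(g)$ for all real $r\ne0$.
\end{lemma}
\begin{proof}
Write $j=j(g)$. The coefficients of $g(\pi x)/\pi^j$ lie in $R$ and tend to
zero, and its reduction is a nonzero polynomial of some degree $e\le j$. By
Weierstrass preparation for restricted power series, it is a monic
polynomial of degree $e$ over $R$ times a series of absolute value $1$ on
$R$. Let $\eta_1,\dots,\eta_e\in\overline K$ be the roots of this
polynomial. Let $\eta_{e+1},\dots,\eta_j$ be units of $\overline K$ whose
residues lie outside the residue field of $K$. With $y_l=\pi\eta_l$ we get
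$$
|g(x)|=|x-y_1|\cdots|x-y_j|\qquad(x\in\m).
$$
It is therefore enough to show that replacing $w(x)$ by
$w'(x)=w(x)|x-y|$, where $|y|\le1/q$, lowers each $n(r)$ by $0$ or $1$.
Adjoin $y$ to $X$ as a new point, with weight $c$. The partition function of
the enlarged ultrametric space is
$$
Z_X(s;w)+cs\,Z_X(s;w').
$$
It is admissible for all real $c$ by Lemma~\ref{lem:gas}, so
Lemma~\ref{lem:inter} applies.
\end{proof}

For $2\le\theta<\sigma$ and $j\ge1$, set
$$
\kappa_j=\kappa_j(\theta,\sigma)=\frac1{\theta-1}
\prod_{1\le l\le j-1}\frac1{1-\theta\sigma^{-l}}.
$$

\begin{lemma}\label{lem:comp}
In Lemma~\ref{lem:out}, suppose that $B$ is $\sigma$-separated and that
$j=j(g)\ge1$. If $z$ is a zero of $B$ and $2\le\theta<\sigma$, then
$$
C(\theta z)/B(\theta z)\ge-\kappa_j.
$$
\end{lemma}
\begin{proof}
Changing the sign of $w$ if necessary, we may assume that $z>0$. Put
$r=\theta z$. By Lemma~\ref{lem:out}, the $i$th negative zero of $C$, if it
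exists, is at least as far from the origin as that of $B$. So the negative
zeros contribute to $C(r)/B(r)$ a factor in $(0,1]$.

Let $z_1<z_2<\cdots$ and $z'_1\le z'_2\le\cdots$ be the positive zeros of
$B$ and $C$, both lists being padded with $\infty$. Put $u_i=r/z_i$ and
$u'_i=r/z'_i$. The remaining factor of $C(r)/B(r)$ is
$$
\Pi=\prod_{i\ge1}\frac{1-u'_i}{1-u_i},
$$
and Lemma~\ref{lem:out} says that $u_{i+j}\le u'_i\le u_i$. If $z=z_k$, then
$u_k=\theta$, and $u_{k+l}\le\theta\sigma^{-l}<1$ for $l\ge1$.

If $u'_k\ge1$, every factor of $\Pi$ is nonnegative. Suppose that $u'_k<1$.
For $i<k$ we have $u_i\ge2$, so $|1-u'_i|\le u_i-1$. For $i\ge k$ we have
$0<1-u'_i\le1-u_{i+j}$. Hence
$$
|\Pi|\le\frac{\prod_{i\ge k+j}(1-u_i)}{(\theta-1)\prod_{i>k}(1-u_i)}
=\frac1{\theta-1}\prod_{1\le l\le j-1}\frac1{1-u_{k+l}}\le\kappa_j.
\qedhere
$$
\end{proof}

\subsection{Averaging}
Let $g$ be any random nonzero element of $R[[x]]$. We call $g$ {\em good} if
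the polynomial $\E\,Z_X(s;w|g|)$ is admissible for every finite
$X\subset\m$ and every $w:X\to\RR$.

\begin{lemma}\label{lem:sign}
Suppose that $B=Z_X(s;w)$ is $\sigma$-separated, let $C=Z_X(s;w|g|)$, and
let $1<\theta<\sigma$. If $\E\,C(\theta z)/B(\theta z)>0$ for every zero $z$
of $B$, then $\E\,C$ is admissible.
\end{lemma}
\begin{proof}
Let $z_1<\dots<z_m$ be the positive zeros of $B$. Then $B$, and hence
$\E\,C$, has sign $(-1)^k$ at $\theta z_k$. As $\E\,C(0)=1$, the polynomial
$\E\,C$ has at least $m$ positive zeros. The negative side is the same, so
$\E\,C$ has at least $\deg B$ real zeros. But $\deg B$ is the number of
points at which $w\ne0$, and this is at least $\deg\E\,C$.
\end{proof}

\begin{lemma}\label{lem:good}
If $q\ge3$ and
$$
\pr(j(g)=0)>\pr(j(g)\ge1)+\tfrac72\,\pr(j(g)\ge2),
$$
then $g$ is good.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gas}, $B$ is $3$-separated. Take $\theta=2$ and
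$\sigma=3$. Then $\kappa_1=1$, and $\kappa_j\le9/2$ for all $j$, because
$$
\prod_{l\ge1}(1-2\cdot3^{-l})\ge
\frac13\Bigl(1-\sum_{l\ge2}2\cdot3^{-l}\Bigr)=\frac29.
$$
When $j(g)=0$ we have $C=B$. So Lemma~\ref{lem:comp} gives
$$
\E\,C(2z)/B(2z)\ge\pr(j(g)=0)-\pr(j(g)=1)-\tfrac92\,\pr(j(g)\ge2)>0,
$$
and Lemma~\ref{lem:sign} applies.
\end{proof}

It remains to pass from real zeros to stability, and from finite sets
to~$\m$.

\begin{lemma}\label{lem:stable}
Let $g$ be good, let $c>0$, and let $A_1,\dots,A_m$ be disjoint Borel
subsets of $\m$. Put $w=c\sum_i(z_i-1)1_{A_i}$. Then
\begin{equation}\label{series}
\sum_{k\ge0}\frac1{k!}\int_{\m^k}|\Delta(x)|\;\E\prod_l|g(x_l)|
\prod_lw(x_l)\,d\mu(x_l)
\end{equation}
is a locally uniform limit of stable polynomials in $z_1,\dots,z_m$.
\end{lemma}
\begin{proof}
Write $\rho(S)=|\Delta(S)|\,\E\prod_{x\in S}|g(x)|$. For finite
$X\subset\m$, consider the form
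$$
H_X(t,u)=\sum_{S\subseteq X}\rho(S)\,t^{|X|-|S|}\prod_{x\in S}u_x.
$$
Since $g$ is good, $H_X(t,u)$ has only real zeros in $t$ for each real
vector $u$. That is, $H_X$ is hyperbolic with respect to the vector $(1,0)$.
Let $\Gamma$ be the connected component of $(1,0)$ in the real locus
$H_X\ne0$. G\aa rding's theorem \cite{Garding} says that
$H_X(\xi+i\eta)\ne0$ for all real $\xi$ and all $\eta\in\Gamma$. The
coefficients $\rho(S)$ are nonnegative and $\rho(\emptyset)=1$, so $\Gamma$
contains the convex set $\{t>0,\ u\ge0\}$. Thus $H_X(1+i\epsilon,u)$ is
stable in $u$ for $\epsilon>0$. By Hurwitz's theorem, so is $H_X(1,u)$.

Now let $X$ contain one point from each coset of $\pi^nR$ that meets
$\bigcup A_i$ in a set of positive measure, and substitute
$u_x=\int_{x+\pi^nR}w\,d\mu$. If every $z_i$ lies in $\HH$, so does every
$u_x$. Hence $H_X(1,u)$ becomes a stable polynomial in $z_1,\dots,z_m$.
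Since $\Delta$ vanishes when two arguments agree, this polynomial is
\eqref{series} with each $x_l$ in $\rho$ replaced by the representative of
its coset. As $\rho$ is continuous and at most~$1$, these polynomials
converge locally uniformly to \eqref{series}.
\end{proof}

For $q\ge3$, equation \eqref{jlaw} gives
$$
\pr(j(f)=0)\ge\frac23>\frac13+\frac72\cdot\frac1{27}
\ge\pr(j(f)\ge1)+\frac72\,\pr(j(f)\ge2).
$$
So $f$ is good, and $\ZZ$ is strongly Rayleigh by Lemmas~\ref{lem:corr}
and~\ref{lem:stable}.

\section{The residue field with two elements}\label{sectwo}
When $q=2$, the separation given by Lemma~\ref{lem:gas} is too weak. We
improve it by using the fact that the product in \eqref{rec} has only two
factors. The method is to follow the zeros under the flow $\Phi_\tau$, as
Csordas, Smith and Varga \cite{CSV} did for the heat flow.

\begin{lemma}\label{lem:flow}
If $B_1$ and $B_2$ are $3.61$-separated, then so is
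$\Phi_{\log2}(B_1B_2)$.
\end{lemma}
\begin{proof}
Put $Q_\tau=\Phi_\tau(B_1B_2)$. Its zeros are real, nonzero and continuous
in $\tau\ge0$. For $\tau>0$ they are simple by \eqref{sep}, hence smooth in
$\tau$. By symmetry we need only treat the positive zeros, which we write as
$e^{y_1}\le\dots\le e^{y_m}$.

From $\partial_\tau Q_\tau=-\frac12s^2Q_\tau''$ we see that a zero $z$ moves
with velocity $\dot z=z^2\sum(z-z')^{-1}$, the sum being over the other
zeros $z'$. With $h(d)=1/(e^d-1)$, this reads
$$
\dot y_i=i-1+\sum_{l<i}h(y_i-y_l)-\sum_{l>i}h(y_l-y_i)
+\sum_{z'<0}\frac1{1+|z'|e^{-y_i}}.
$$
The last sum increases with $y_i$. So for $i<k$, the gap $\gamma=y_k-y_i$
satisfies
\begin{eqnarray}\label{gap}
\dot\gamma&\ge&k-i+2h(\gamma)+\sum_{i<l<k}\bigl(h(y_l-y_i)+h(y_k-y_l)\bigr)\\
&&\qquad-\sum_{l>k}h_\gamma(y_l-y_k)-\sum_{l<i}h_\gamma(y_i-y_l),\nonumber
\end{eqnarray}
where $h_\gamma(d)=h(d)-h(d+\gamma)$. Since $h$ is decreasing and convex,
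$h_\gamma$ is positive and decreasing.

First take $k=i+2$, with $i$ chosen so that $\gamma$ is least at the given
time. Put $\alpha=y_{i+1}-y_i$ and $\beta=y_{i+2}-y_{i+1}$. By minimality,
the successive distances $y_l-y_k$ for $l>k$ are at least
$\alpha,\gamma,\alpha+\gamma,2\gamma,\dots$. By telescoping, the sum over
$l>k$ in \eqref{gap} is at most $h(\alpha)+h(\gamma)$. Likewise the sum over
$l<i$ is at most $h(\beta)+h(\gamma)$. Thus $\dot\gamma\ge2$, and
$\min_i(y_{i+2}-y_i)-2\tau$ is nondecreasing. Of any three zeros of
$B_1B_2$, two belong to the same factor, so at $\tau=0$ this minimum is at
least $\log3.61=2\log1.9$. Therefore
\begin{equation}\label{two}
y_{i+2}-y_i\ge2a\quad\hbox{for all $i$, where }a=\tau+\log1.9.
\end{equation}

Now take any $i$, let $k=i+1$, and put $\delta=a-\gamma$. Consider a time
$\tau>0$ at which $\delta>0$. By \eqref{two}, the successive distances in
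each of the last two sums of \eqref{gap} are at least
$2a-\gamma,2a,4a-\gamma,4a,\dots$. So each of these sums is at most
$$
\sum_{n\ge1}\bigl(h(2na-\gamma)-h(2na+\gamma)\bigr)\le h(2a-\gamma),
$$
where we used $2na+\gamma\le2(n+1)a-\gamma$. As $\dot a=1$, and $-h'$ is
convex,
$$
\dot\delta\le-2\bigl(h(a-\delta)-h(a+\delta)\bigr)\le4h'(a)\,\delta.
$$
Thus $\delta e^{-4h(a)}$ is nonincreasing while it is positive. At $\tau=0$
we have $\delta\le\log1.9$. So at $\tau=\log2$,
$$
\delta\le(\log1.9)\exp\Bigl(\frac4{2.8}-\frac4{0.9}\Bigr)
<0.65\,e^{-3}<0.04,
$$
and $e^\gamma=3.8\,e^{-\delta}>3.8\cdot0.96>3.61$.
\end{proof}

\begin{lemma}\label{lem:two}
If $q=2$, then $Z_X(s;w)$ is $3.61$-separated for every finite
$X\subset\m$ and every real $w$.
\end{lemma}
\begin{proof}
If $X$ has diameter at most $1/4$, use Lemma~\ref{lem:gas}. Otherwise the
diameter is $1/2$, and in \eqref{rec} there are exactly two classes. With
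its rescaled metric, each is isometric to a subset of $\m$. Now use
Lemma~\ref{lem:flow} and induction on $|X|$.
\end{proof}

We can now show that $f$ is good for $q=2$. Take $\sigma=3.6$ and
$\theta=2.5$. Then
$$
\kappa_1=\frac23,\qquad\kappa_2=\frac{24}{11},\qquad
\kappa_j\le\frac{\kappa_2}{1-\sum_{l\ge2}\theta\sigma^{-l}}<3.
$$
By \eqref{jlaw}, the events $j(f)=0$, $j(f)=1$, $j(f)=2$ and $j(f)\ge3$ have
probabilities $1/2$, $3/8$, $7/64$ and $1/64$. The second of them contains
the event $v(c_0)=1$, $v(c_1)\ge1$, which has probability $1/8$. On that
event $|f|=1/2$ on $\m$, so $C(s)=B(s/2)$. For a zero $z$ of $B$ we then
have $C(\theta z)/B(\theta z)>0$, since $B$ has no zero between $1.25z$ and
$2.5z$. Using Lemma~\ref{lem:comp} in the remaining cases, we find
$$
\E\,\frac{C(\theta z)}{B(\theta z)}\ge
\frac12-\frac14\cdot\frac23-\frac7{64}\cdot\frac{24}{11}-\frac3{64}>0.04.
$$
By Lemma~\ref{lem:sign}, $f$ is good. Lemmas~\ref{lem:corr}
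and~\ref{lem:stable} now show that $\ZZ$ is strongly Rayleigh for $q=2$.

\section{Monic and non-monic polynomials}\label{secpoly}
Take a random monic polynomial of degree $n$. For each $\alpha$ in the
residue field, let $d_\alpha$ be the multiplicity of $\alpha$ as a root of
its reduction. Given the reduction, the monic factors that reduce to
$(x-\alpha)^{d_\alpha}$ are independent and uniform
\cite[Lemma~2.3]{BGMR}. If $\sum e_\alpha\le n$, then
$$
\pr(d_\alpha\ge e_\alpha\hbox{ for all }\alpha)=\prod_\alpha q^{-e_\alpha}.
$$
So $(d_\alpha)$ converges in total variation to a family of independent
copies of $D$. By Lemma~\ref{lem:corr}, the set of roots converges in total
variation to a union of $q$ independent translates of $\ZZ$.

If the leading coefficient is random too, first divide by the largest
possible power of $\pi$. The reduction is then a uniform nonzero binary form
of degree $n$. It has a multiplicity $d_\alpha$ at each of the $q+1$
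rational points of the projective line, and the probability displayed above
becomes
$$
\frac{q^{n+1-\sum e_\alpha}-1}{q^{n+1}-1}.
$$
The Hensel factors are again independent and uniform, the one at infinity
being read in the variable $1/x$ \cite[Section~4]{BGMR}. So the limit is a
union of $q+1$ independent copies of $\ZZ$, of which the last is transformed
by $x\mapsto1/x$.

The generating function of an independent union is the product of the
generating functions of its parts. Both limits are therefore strongly
Rayleigh, and Theorem~\ref{thm:1} is proved.

\section{Matrices}\label{secmat}
Let $R=\Z_p$, let $M_n$ be a Haar random $n\times n$ matrix over $R$, and
let $g_n(x)=\det(x-M_n)$. The $k$-point correlation function of the
eigenvalues in $R$ is
\begin{equation}\label{matcorr}
\prod_{n-k<i\le n}\frac{1-p^{-i}}{1-p^{-1}}\cdot
|\Delta(x)|\;\E\prod_l|g_{n-k}(x_l)|.
\end{equation}
Indeed, a matrix with a marked eigenline is conjugate under $GL_n(R)$ to a
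block triangular matrix with diagonal blocks $x$ and $M'$. The Jacobian
determinant of this parametrization has absolute value $|\det(x-M')|$, and
the space of lines has volume $(1-p^{-n})/(1-p^{-1})$. Doing this $k$ times
gives \eqref{matcorr}.

We use two results of Shen and Van Peski \cite{SVP}: the functions
\eqref{matcorr} converge as $n\to\infty$, and in the limit the eigenvalues
in distinct residue classes are independent. Since \eqref{matcorr} is
bounded by $c^k$, where $c=p/(p-1)$, the generating functions of the counts
converge as well.

By this independence and by translation invariance, it is enough to consider
sets $A_1,\dots,A_m\subseteq\m$. The limit of \eqref{matcorr} is also the
limit of $c^k|\Delta(x)|\,\E\prod_l|g_n(x_l)|$. So the limiting generating
function is the locally uniform limit of the series \eqref{series} with
$g=g_n$. By Lemma~\ref{lem:stable}, we need only show that each $g_n$ is
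good.

We have $j(g_n)\le v(\det M_n)$. The probability that $M_n$ is invertible is
$\prod_{1\le i\le n}(1-p^{-i})$. The probability that $v(\det M_n)=1$ is
this number times $p^{-n}(p^n-1)/(p-1)$, as one sees by counting sublattices
of index $p$. Adding the two, we find that $v(\det M_n)\le1$ with
probability $\prod_{2\le i\le n+1}(1-p^{-i})$. For $p\ge5$ it follows that
$$
\pr(j(g_n)\ge1)\le\sum_{i\ge1}p^{-i}\le\frac14,\qquad
\pr(j(g_n)\ge2)\le\sum_{i\ge2}p^{-i}\le\frac1{20}.
$$
Since $\frac34>\frac14+\frac7{40}$, Lemma~\ref{lem:good} applies. This
proves Theorem~\ref{thm:2}.

\section{Generating functions}\label{secgen}
{\it Proof of Corollary~\ref{cor:1}.}
The function $\E\,z^{N(A)}$ is a product of at most $q+1$ factors, one for
each residue class. On $\m^k$ we have $|\Delta|\le q^{-\binom k2}$, so each
factor is entire of order zero. The zeros of $\E\,z^{N(A)}$ are real by
stability, and none is positive. By Hadamard's theorem,
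$$
\E\,z^{N(A)}=\prod_i\bigl(1+\lambda_i(z-1)\bigr),\qquad
0<\lambda_i\le1,\quad\sum_i\lambda_i<\infty.
$$
This is (1). Newton's inequalities for the partial products give (2).

For (3), we reduce to the theorem of Borcea, Br\"and\'en and Liggett
\cite{BBL} that a law on $\{0,1\}^N$ with stable generating polynomial is
negatively associated. Let $\Psi$ be the generating function of
$(N(A_1),\dots,N(A_m))$. Let $J_n$ be the operator that, in each variable,
multiplies $z_i^k$ by $n(n-1)\cdots(n-k+1)/n^k$. It takes a stable
polynomial to a stable polynomial or to zero \cite{BB}. As $\Psi$ is a limit
of stable polynomials, $J_n\Psi$ is stable for all large $n$. Its
coefficients are nonnegative and increase to those of $\Psi$. So, once
normalized, $J_n\Psi$ defines a law on $\{0,\dots,n\}^m$, and these laws
converge in total variation to that of $(N(A_1),\dots,N(A_m))$.

In $J_n\Psi$, replace $z_i^k$ by the $k$th elementary symmetric mean of $n$
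new variables. The result is stable by the Grace--Walsh--Szeg\H o theorem.
It defines a negatively associated law on $\{0,1\}^{mn}$ whose $m$ block
sums have the law given by $J_n\Psi$. So the inequality in (3) holds for
that law, and it passes to the limit.\qed
\medskip

{\it Proof of Corollary~\ref{cor:2}.}
Let $\Omega$ be the space of infinite words in $q$ letters, with the uniform
measure. Put $d(x,y)=q^{-l}$ if the longest common prefix of $x$ and $y$ has
length $l$. Sorting $n$ words by their first letter shows that the numbers
$$
\frac1{n!}\int_{\Omega^n}\prod_{i<j}d(x_i,x_j)
$$
satisfy \eqref{FG}, so they are the $r_n$. Let $X$ be the set of words of
length $l$, with the metric $d/q$ and the constant weight $w=q^{-l-1}$. As
$l\to\infty$, the polynomials $Z_X(t;w)$ converge locally uniformly to
$G(t)$. They have positive coefficients, and they are $q$-separated by
Lemma~\ref{lem:gas}. The corollary follows from Hurwitz's theorem.\qed

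\section{Open questions}
Three problems are left open by our method.

{\bf 1. Small primes.}\ Does Theorem~\ref{thm:2} hold for $p=2$ and $p=3$?
The estimates of Section~\ref{secmat} fail there, because a random matrix is
too often singular modulo $p$.

{\bf 2. Extension fields.}\ Fix a finite extension $L$ of $K$, and consider
the zeros of $f$ that generate $L$, up to conjugacy. For which $L$ is this
random set strongly Rayleigh? A factor of $f$ of degree less than $[L:K]$
acts as a fraction of a particle, so the proof of Lemma~\ref{lem:out} does
not apply.

{\bf 3. An operator.}\ For a determinantal process, the Bernoulli parameters
$\lambda_i$ of a set $A$ are the eigenvalues of the kernel restricted to
$A$. Do the parameters in Corollary~\ref{cor:1} have a natural spectral
meaning?

\end{document}
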